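\documentclass[12pt,letterpaper]{amsart}

\newcommand{\del}[1]{\frac{\partial}{\partial #1}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\db}{\overline{\partial}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\title[Isolated zeros of complete vector fields]{Order and multiplicity at the isolated zeros of complete vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghys asked whether the second jet of a semicomplete holomorphic vector field can vanish at an isolated zero. We prove that it cannot, in any dimension, for complete vector fields on manifolds that carry a Hermitian metric with $dd^c\omega\leq 0$. These manifolds need be neither compact nor K\"ahler. We obtain the same conclusion for vector fields on~$\CC^n$ with meromorphic solutions. In the opposite direction, we construct complete vector fields on threefolds having isolated zeros of every multiplicity, whereas on surfaces the multiplicity is at most four. The positive results follow from a local theorem, valid for every isolated nilpotent singularity, that provides a substitute for separatrices.
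\end{abstract}

\maketitle

\section{Introduction}

For $k\geq 3$, the solutions of~$z^k\partial/\partial z$ are multivalued in every neighborhood of the origin. Hence this germ cannot occur in a complete vector field. Rebelo~\cite{rebelo} called \emph{semicomplete} the vector fields whose solutions are single-valued. He proved that, in dimension two, a semicomplete vector field has order at most two at an isolated zero. The resulting germs were then classified~\cite{ghys-rebelo,rebelo-realisation}, and the classification shows that their multiplicity (or Milnor number) is at most four. One would like to know how degenerate such a zero can be in higher dimensions. Ghys's question, often stated as a conjecture, is the following: \emph{does a semicomplete vector field always have a non-zero second jet at an isolated zero?} We refer to~\cite{rr-survey} for its history and for its relation to the automorphism groups of compact manifolds.

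Rebelo's proof restricts the vector field to a separatrix, which exists by the theorem of Camacho and Sad~\cite{CS}. In dimension three, there are vector fields without separatrices~\cite{GML}. Nor does completeness suffice to produce them on singular spaces. Guillot~\cite{guillot-kato} proved that the complete vector fields without separatrices at a singular point of a surface are exactly those obtained from certain Kato surfaces, which are not K\"ahler. For projective manifolds, Ghys's question is settled by the theory of linear algebraic groups. Rebelo and Reis~\cite{rr-lie}, building on Guillot's theorem, settled it for the compact threefolds whose automorphism group has dimension at least two.

A Hermitian metric is \emph{plurinegative} if its fundamental form satisfies $dd^c\omega\leq 0$~\cite{ivashkovich}. Our main result answers Ghys's question for such metrics, without looking for separatrices.

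\begin{theorema}
Let $X$ be a complete holomorphic vector field on a complex manifold~$M$ of any dimension. Suppose that $M$, or a covering space of~$M$, carries a plurinegative Hermitian metric. Then the second jet of~$X$ at an isolated zero does not vanish.
\end{theorema}

Plurinegative metrics include the K\"ahler and the pluriclosed ones. They exist on every compact complex surface~\cite{gauduchon}, Kato surfaces included, and on the Hopf and Calabi--Eckmann manifolds. They pass to products and submanifolds. The metric in Theorem~A need not be complete or invariant under the flow.

The method also applies to equations with the Painlev\'e property.

\begin{theoremb}
Let $X$ be a holomorphic vector field on~$\CC^n$ all of whose solutions extend meromorphically to~$\CC$, and let $p$ be an isolated zero of~$X$. If the linear part of~$X$ at~$p$ is nilpotent, then $X$ has a non-constant rational solution that tends to~$p$ as $t\to\infty$. In all cases, the second jet of~$X$ at~$p$ does not vanish.
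\end{theoremb}

The bound on the multiplicity, in contrast, fails from dimension three on.

\begin{theoremc}
For every $k\geq 1$, the vector field
\begin{equation}\label{example}
X_k=-\frac{x^{k+1}}{k}\del{x}+\big((1+x^k)y_1+x^k\big)\del{y_1}+\big((-1+x^k)y_2+x^k\big)\del{y_2}
\end{equation}
is semicomplete on the unit polydisc of~$\CC^3$. Its restriction to this polydisc extends to a complete holomorphic vector field on a (Hausdorff) complex threefold. It has an isolated zero of multiplicity~$k+1$ at the origin.
\end{theoremc}

The vector field~$X_k$ has a formal invariant curve along which it has order~$k+1$. Thus formal separatrices cannot replace convergent ones in Rebelo's argument. Semicomplete saddle-nodes were classified by Reis~\cite{reis} under hypotheses that are generic in dimension three; ours, with non-zero eigenvalues $1$ and~$-1$, are resonant.

Theorems~A and~B rest on a statement about arbitrary isolated singularities with nilpotent linear part (Theorem~\ref{main}). Along a separatrix, a solution behaves like a negative power of $t-t_0$. It can be continued along large circles centered at~$t_0$ while staying close to the singular point. We show that solutions with this last property always exist. For a complete vector field, these circles bound discs in~$M$ that leave a fixed neighborhood of the zero. A plurinegative metric limits the number of times they do so, and Cauchy's formula then bounds the order.

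The proof of Theorem~\ref{main} uses Bott's vanishing argument~\cite{bott}. Its model is the index theorem relating the radial orbits of a homogeneous vector field, due to Guillot~\cite{guillot-point} and extended to foliated affine structures by Deroin and Guillot~\cite{deroin-guillot}. Those results concern foliations on compact manifolds. We use no resolution of singularities, and replace compactness by the finiteness of a Monge--Amp\`ere mass. The superharmonicity of the area of a family of discs in a plurinegative metric is an idea we take from Ivashkovich~\cite{ivashkovich}. The threefolds of Theorem~C come from a variant of a construction of Palais~\cite{palais}.

We do not settle Ghys's question for all semicomplete germs, or for all compact manifolds. Remark~\ref{left} explains what is missing.

Section~\ref{sec:gen} introduces the escape radius of a vector field, and Section~\ref{sec:turn} contains the local theorem. Theorems~A, B and~C are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. The last of these is independent of the others.

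\section{Generalities}\label{sec:gen}

\subsection{Conventions}
The \emph{order} of $X=\sum X_i\partial/\partial z_i$ at a zero is the least order of the~$X_i$. Its \emph{multiplicity} is $\dim\mathcal{O}/(X_1,\ldots,X_n)$. We write $\phi_z$ for the solution with $\phi_z(0)=z$. The vector field is semicomplete on an open set if the continuation of a solution within this set, along a closed path in the time plane, always returns to its initial value.

We put $d^c=i(\db-\partial)$. The inequality $dd^c\omega\leq 0$ means that the restriction of $dd^c\omega$ to every complex two-dimensional tangent plane is non-positive. For regularized maxima of plurisubharmonic functions, see~\cite[Ch.~I, \S5]{demailly}. The letters $C$ and~$c$ denote positive constants when they appear in estimates.

\subsection{The escape radius}
Until the end of Section~\ref{sec:turn}, $B$ is the unit ball of~$\CC^n$ and $B^*=B\setminus\{0\}$. The vector field $X$ is holomorphic near~$\overline{B}$, vanishes only at~$0$, and has nilpotent (possibly zero) linear part there. It is not assumed to be semicomplete.

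For $z\in B^*$, let $R(z)$ be the radius of the largest disc centered at~$0$ on which $\phi_z$ is defined and takes values in~$B$. Cauchy's inequality gives
\begin{equation}\label{cauchy}R(z)\leq 1/|X(z)|.\end{equation}
Since $X$ is holomorphic near~$\overline B$, the solution extends to a neighborhood of the closed disc. By maximality, there is a $t_*$ with $|t_*|=R(z)$ and $\phi_z(t_*)\in\partial B$. We call it an \emph{exit time} of~$z$. For $|t|<R(z)$,
$$R(z)-|t|\leq R(\phi_z(t))\leq |t-t_*|.$$
Thus $R\circ\phi_z$ is $1$-Lipschitz on this disc, and
\begin{equation}\label{descent}R(\phi_z(st_*))=(1-s)R(z)\quad\text{for }0\leq s<1.\end{equation}

\begin{lemma}\label{radius}
The function $-\log R$ is continuous and plurisubharmonic on~$B^*$. There is a $\gamma\in(0,1)$ such that, near the origin,
$$|z|^{-\gamma}\leq R(z)\leq |z|^{-1/\gamma}.$$
\end{lemma}

\begin{proof}
Lower semicontinuity of~$R$ follows from the continuous dependence on initial conditions. By the maximum principle, $|\phi_z|$ takes values greater than~$1$ arbitrarily close to an exit time, and upper semicontinuity follows. Near a boundary point lying over~$B^*$, the Hartogs domain $\{|\lambda|<R(z)\}$ is defined by $\max_{|s|\leq 1}|\phi_z(\lambda s)|<1$. The left side is plurisubharmonic in~$(\lambda,z)$. The domain is therefore pseudoconvex over every ball in~$B^*$, and $-\log R$ is plurisubharmonic.

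The upper bound follows from~(\ref{cauchy}) and the Nullstellensatz. For the lower one, choose linear coordinates in which the linear part of~$X_i$ involves only the~$z_j$ with $j>i$. Put $e_i=1+(i-1)/n$ and $r(z)=\max|z_i|^{1/e_i}$. Near the origin, $|X_i|\leq Cr^{e_i+1/n}$. Hence $\phi_z(t)$ remains in $\{r\leq 2r(z)\}$ for $|t|\leq c\,r(z)^{-1/n}$. Finally, $r(z)\leq C|z|^{1/2}$.
\end{proof}

By Richberg's theorem~\cite{richberg}, a continuous strictly plurisubharmonic function can be approximated from above by smooth ones, with an error smaller than any given positive continuous function. We apply this to $-\log R+|z|^2/200$. We obtain a smooth strictly plurisubharmonic function~$u$ on~$B^*$ with
$$0\leq u+\log R\leq |z|^2/100.$$
Fix a regular value $x_0$ of~$u$ such that $\{u\leq x_0\}$ is contained in a small ball. For the regular values $x\leq x_0$, put
$$m(x)=\int_{u=x}d^cu\wedge(dd^cu)^{n-1}.$$

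\begin{lemma}\label{mass}
The function $m$ is non-decreasing and bounded below by a positive constant. Moreover, $\int_{u\leq x_0}(dd^cu)^n<\infty$.
\end{lemma}

\begin{proof}
By Stokes's theorem, $m(x')-m(x)=\int_{x<u<x'}(dd^cu)^n\geq 0$. Given~$x$, take a regularized maximum of $u$ and $\frac{\gamma}{2}\log|z|-C$, with $C$ large. It equals $u$ near $\{u=x\}$ and, by Lemma~\ref{radius}, equals the second function near~$0$. Applying Stokes's theorem to it, we get
$$m(x)\geq(\gamma/2)^n\int_{|z|=r}d^c\log|z|\wedge(dd^c\log|z|)^{n-1}$$
for small~$r$. The right side is a positive constant. The last assertion follows from the first two.
\end{proof}

\section{Solutions that turn around an exit time}\label{sec:turn}

\subsection{Averages along the solutions}
Let $N=\CC^*\times B^*$. In a point $q=(\lambda,z)$ of~$N$, the coordinate~$\lambda$ plays the role of a unit of time. Put
$$v=\log|\lambda|+u(z),\qquad E=\lambda\del{\lambda},\qquad Y=\lambda X.$$
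The holomorphic vector fields $E$ and~$Y$ are everywhere independent. Let $G$ be the closed unit bidisc, and let $G_0$ be the open bidisc of radius~$1/2$. For $g=(\alpha,\beta)\in G$ and $v(q)\leq -1$, put
$$gq=(e^\alpha\lambda,\phi_z(\beta\lambda)).$$
Since $|\lambda|\leq R(z)/e$, this point is well defined, and $|v(gq)-v(q)|<2$. For a smooth function~$h$,
\begin{equation}\label{derive}
E(h\circ g)=(\partial_\alpha+\beta\partial_\beta)\,h(gq),\qquad Y(h\circ g)=\partial_\beta\, h(gq).
\end{equation}
Equivalently, $g_*(aE+bY)=aE+e^{-\alpha}(b+a\beta)Y$. For a bounded function $\mu$ on~$G$, define on $\{v<-1\}$
$$A_\mu h(q)=\int_G h(gq)\mu(g)\,dg.$$

Let $\mathcal{P}$ be the set of smooth plurisubharmonic functions on~$N$ that are constant on some set $\{v\leq c_1\}$, are an increasing affine function of~$v$ on some set $\{v\geq c_2\}$, and are bounded on $\{v\leq c_2\}$. This set is closed under addition.

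Let $f$ be smooth, bounded and plurisubharmonic on $\{v<-1\}$, and constant where $v$ is sufficiently negative. For large~$C$, a regularized maximum of $f$ and $C(2v+3)$ extends to an element $f^\sharp$ of~$\mathcal{P}$ that equals $f$ on $\{v\leq -2\}$. This applies to $A_\mu h$ and $A_\mu e^h$ whenever $h\in\mathcal{P}$ and $\mu\geq 0$.

Fix a smooth function $\kappa\geq 0$, positive on~$G_0$, with support in the interior of~$G$. Fix a smooth convex function~$\psi$, constant on $(-\infty,-11]$, affine on $[1,\infty)$, and with $\psi''>0$ in between. Define elements of~$\mathcal{P}$ by
$$w_0=\psi(v),\qquad w_{j+1}=\big(A_\kappa(w_j+w_0)\big)^\sharp.$$

Consider points $q_i=(\lambda_i,z_i)$ and vectors $\xi_i=a_iE+b_iY$ at~$q_i$. We say that $(q_i,\xi_i)$ is \emph{$j$-flat} if
\begin{itemize}
\item $|\lambda_i|\to\infty$ and $v(q_i)$ converges to a point of $(-8,-2)$;
\item $(a_i,b_i)$ converges to some $(a,b)\neq(0,0)$;
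\item $\partial\db w_j(\xi_i,\overline{\xi_i})\to 0$.
\end{itemize}

\begin{lemma}\label{flat}
Let $(q_i,\xi_i)$ be $j$-flat, with $j\geq 1$. Then $a\neq 0$. Putting $\tau=-b/a$, we have:
\begin{enumerate}
\item $R(\phi_{z_i}(\lambda_i\beta))/|\lambda_i|\to|\beta-\tau|$ for $|\beta|<1/2$;
\item if $t_i$ is an exit time of~$z_i$, then $t_i/\lambda_i\to\tau$;
\item along a subsequence, $\partial\db w_{j-1}(g_*\xi_i,\overline{g_*\xi_i})\to 0$ for almost every $g\in G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$\partial\db w_j(\xi_i,\overline{\xi_i})=\int_G\partial\db(w_{j-1}+w_0)(g_*\xi_i,\overline{g_*\xi_i})\,\kappa(g)\,dg.$$
Both terms of the integrand are non-negative, so both tend to zero in $L^1(G_0)$. This gives~(3). Since $\psi''\geq c$ on $[-10,0]$, it also shows, by~(\ref{derive}), that
\begin{equation}\label{L2}
\big(a_i\partial_\alpha+(b_i+a_i\beta)\partial_\beta\big)\,v(gq_i)\to 0\quad\text{in }L^2(G_0).
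\end{equation}

The functions $r_i(\beta)=R(\phi_{z_i}(\lambda_i\beta))/|\lambda_i|$ are $1$-Lipschitz on the unit disc. They are bounded above and bounded away from zero. It suffices to prove (1) and~(2) along subsequences, so we may assume that $r_i\to r$ uniformly and that $t_i/\lambda_i\to r(0)\beta_*$, with $|\beta_*|=1$. By~(\ref{descent}), $r(s\beta_*)=r(0)-s$ for $0\leq s<1$.

By~(\ref{cauchy}), the points $\phi_{z_i}(\lambda_i\beta)$ tend to~$0$. Hence $v(gq_i)\to\mathrm{Re}\,\alpha-\log r(\beta)$ uniformly. From~(\ref{L2}) we get, in the sense of distributions on $\{|\beta|<1/2\}$,
$$(b+a\beta)\,\partial_\beta\log r=a/2.$$
If $a$ were zero, $r$ would be constant on this disc, which it is not. Thus $a\neq 0$, and $r(\beta)=c|\beta-\tau|$ for some $c>0$. The function $r$ is $1$-Lipschitz and decreases with unit speed in the direction~$\beta_*$. Therefore $c=1$ and $\beta_*=\tau/|\tau|$.
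\end{proof}

\subsection{The thin set}
Fix an integer $\nu\geq 1$, the number of turns, and an integer $J\geq 8\pi\nu e^7+2$. Put $w=w_J$ and $h=w_{J-1}+w_0$, so that $w=A_\kappa h$ on $\{v\leq-2\}$. For $Z,Z'\in\{E,Y\}$, put $\mathcal{L}(Z,Z')=Z\overline{Z'}w$. This is the Levi form of~$w$ on the plane spanned by $E$ and~$Y$. Let
$$\Sigma=\{q\in N;\ -7<v<-3,\ |\lambda|>T_0\}.$$
The constant $T_0$ will be increased finitely many times.

By Lemma~\ref{flat}, no flat sequence has $\xi_i=Y$. Hence $\mathcal{L}(Y,Y)\geq c$ on~$\Sigma$ if $T_0$ is large. We define on~$\Sigma$ the smooth functions
$$\tau=\frac{\mathcal{L}(E,Y)}{\mathcal{L}(Y,Y)},\qquad D=\mathcal{L}(E-\tau Y,E-\tau Y)\geq 0,\qquad t_0=\lambda\tau.$$
Note that $\mathcal{L}(E-\tau Y,Y)=0$. By~(\ref{derive}) and an integration by parts on~$G$, the derivatives of~$w$ along $E$, $Y$ and their conjugates are bounded on~$\Sigma$. In particular, $\tau$ and~$D$ are bounded.

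\begin{prop}\label{thin}
If $\delta>0$ is small enough and $T_0$ is large enough, every point $q=(\lambda,z)$ of the \emph{thin set} $\mathcal{U}=\{q\in\Sigma;\ D<\delta\}$ has the following properties.
\begin{enumerate}
\item Every exit time $t_*$ of~$z$ satisfies $|t_*-t_0|\leq|t_0|/10$. In particular, $18\leq|\tau|\leq 1300$.
\item The solution $\phi_z$ can be continued within~$B$ along the path $s\mapsto t_0(1-e^{is})$, $0\leq s\leq 2\pi\nu$. Along this path, $R\geq\frac34|t_0|$.
\end{enumerate}
\end{prop}

\begin{proof}
Otherwise there are counterexamples $q_i$ with $|\lambda_i|\to\infty$ and $D(q_i)\to 0$. We may suppose that $v(q_i)$ converges and that $\tau(q_i)\to\tau_\infty$. The sequence $(q_i,E-\tau(q_i)Y)$ is then $J$-flat. By Lemma~\ref{flat}, (1) holds for large~$i$, and $e^3\leq|\tau_\infty|\leq e^7$.

Divide the path $s\mapsto\tau_\infty(1-e^{is})$ into at most $J-1$ arcs of length at most~$1/4$. Let their endpoints be $0=\beta_0,\beta_1,\ldots$ By item~(3) of the Lemma, we can apply to a subsequence an element~$g$, arbitrarily close to $(0,\beta_1)$, for which the Levi form of~$w_{J-1}$ on the transported vectors tends to zero. By item~(1), the limit of $v(gq_i)$ is as close as we wish to that of~$v(q_i)$. The new sequence is therefore $(J-1)$-flat. For $g=(\alpha,\beta)$,
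$$g_*(E-\tau Y)=E-e^{-\alpha}(\tau-\beta)Y,$$
so the center $\lambda\tau$ is unchanged when it is read in the original time coordinate.

We can thus repeat this step along the whole path. We obtain points $\beta_l'$, as close as we wish to the~$\beta_l$, such that along a subsequence $\phi_{z_i}$ can be continued along the polygon with vertices $\lambda_i\beta'_l$. At these vertices, $R/|\lambda_i|$ tends to $|\beta'_l-\tau_\infty|$. For large~$i$, the solution therefore extends within~$B$ to the discs of radius $0.9|\lambda_i\tau_\infty|$ centered at the vertices. The Lipschitz property of~$R$ now gives~(2) for these~$q_i$, a contradiction.
\end{proof}

So far, we do not know that $\mathcal{U}$ is non-empty. This is where the positive lower bound in Lemma~\ref{mass} will be used.

\subsection{A metric of finite volume}
Put
$$W=(A_1e^h)^\sharp+w_0\in\mathcal{P},\qquad \Omega=dd^cW,\qquad\Lambda=d\lambda/\lambda.$$
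On~$\Sigma$ we have $\Omega\geq c\,(dd^cv+dv\wedge d^cv)$, so $\Omega$ is a K\"ahler form there. From now on, norms on~$\Sigma$ refer to~$\Omega$.

Call a function~$f$ \emph{tame} if $f$, $df$ and $\partial\db f$ are bounded. The function~$v$ is tame. So is $A_\mu h$ for every bounded~$\mu$, by the Cauchy--Schwarz inequality and because
$$\Omega\geq c\int_Gg^*(dd^ch+dh\wedge d^ch)\,dg.$$
By~(\ref{derive}), every iterated derivative of $w=A_\kappa h$ along $E$, $Y$, $\overline E$, $\overline Y$ is of the form $A_\mu h$, where $\mu$ is smooth and supported in the support of~$\kappa$. All these derivatives are thus tame. Hence $\tau$ and~$D$ are tame.

\begin{lemma}\label{volume}
If $T_0$ is large, then $\int_\Sigma\Omega^{n+1}<\infty$. Moreover, there is a constant $C$ such that, for every $T\geq T_0$,
$$\int_{\Sigma\cap\{T\leq|\lambda|\leq eT\}}|\Lambda|^2\,\Omega^{n+1}\leq C.$$
\end{lemma}

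\begin{proof}
Let $W'\in\mathcal{P}$ have slope~$A$ for large~$v$. For fixed~$\lambda$, the function $W'$ is constant near $z=0$. Fix a large~$x$. By Stokes's theorem, the integral of $(dd^cW')^n$ over the slice $\{\lambda=\lambda_0,\ v\leq x\}$ equals $A^nm(x-\log|\lambda_0|)$ for almost every large~$|\lambda_0|$. By Lemma~\ref{mass}, these slice integrals are bounded. Since $|\Lambda|^2\Omega^{n+1}$ is a constant multiple of $i\Lambda\wedge\overline\Lambda\wedge\Omega^n$, the second assertion follows.

Let $W_1=\psi_1(v)$, where $\psi_1$ is smooth and convex and $W_1=W$ for $|v|$ large. The function $f=W-W_1$ is bounded, and
$$(dd^cW)^{n+1}-(dd^cW_1)^{n+1}=dd^cf\wedge\sum_{j=0}^n(dd^cW)^j\wedge(dd^cW_1)^{n-j}.$$
Multiply by a cut-off function of $\log|\lambda|$ that equals~$1$ for $T_0\leq|\lambda|\leq T$ and varies on two intervals of length one. Then move $dd^c$ from~$f$ to the cut-off function. By the slice bound for $W+W_1$, the integral of the right side is bounded independently of~$T$. Finally,
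$$(dd^cW_1)^{n+1}=(n+1)\psi_1''(\psi_1')^n\,dv\wedge d^cv\wedge(dd^cu)^n.$$
Integrating first in~$\lambda$, we see that the integral of this form over $\{|\lambda|\geq T_0/e\}$ is at most $C\int_{u\leq x_0}(dd^cu)^n$, which is finite.
\end{proof}

\subsection{The thin set reaches the singular point}
Let
$$S=\{q\in\Sigma;\ -6\leq v\leq-4\},\qquad \mathcal{K}=\{q\in S;\ |\lambda|\geq eT_0,\ D\leq\delta/2\}\subset\mathcal{U}.$$

\begin{theorem}\label{main}
Let $\ell$ be a smooth real function on~$\mathcal{U}$ with $\int_\mathcal{K}|d\ell|^2\,\Omega^{n+1}<\infty$. For every $\epsilon>0$ there is a sequence of points of~$\mathcal{K}$ along which $|\lambda|\to\infty$ and $\ell\leq\epsilon\log|\lambda|$.
\end{theorem}

\begin{proof}
Put $\eta=2\partial v=\Lambda+2\partial u$ and
$$P=\Lambda\wedge\eta\wedge(\db\eta)^{n-1}.$$
The forms $\eta$ and $\db\eta$ are bounded, and $\eta(E)=1$. Since $\partial u\wedge(\db\partial u)^n=0$, the form $\db P=-\eta\wedge(\db\eta)^n$ is bounded too.

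Let $\chi_0$ be a smooth non-decreasing function, equal to~$0$ on $(-\infty,0]$ and to~$1$ on $[1,\infty)$. Put $\zeta=\chi_0(v+11/2)$, so that $d\zeta$ is bounded and supported in the interior of~$S$. Let $\chi$ be a smooth function on~$\Sigma$ that, on~$S$, vanishes for $|\lambda|\leq eT_0$ and equals~$1$ for large~$|\lambda|$. Define
$$I(\chi)=\int_\Sigma\db\chi\wedge\db\zeta\wedge P.$$
The integrand has compact support. For $T\geq eT_0$, put $\chi_T=\chi_0(\log(|\lambda|/T))$, and let $V(T)$ be the volume of $\Sigma\cap\{|\lambda|\geq T\}$. By Lemma~\ref{volume}, $V(T)\to 0$.

\smallskip\noindent\emph{Step 1: a lower bound.}
For $\chi=\chi_T$, the integrand is a non-zero constant times
$$\chi_0'(\log(|\lambda|/T))\,\chi_0'(v+11/2)\;i\Lambda\wedge\overline\Lambda\wedge du\wedge d^cu\wedge(dd^cu)^{n-1}.$$
By Fubini's theorem, $I(\chi_T)$ is a fixed non-zero multiple of an average of values of~$m$. By Lemma~\ref{mass}, $|I(\chi_T)|\geq c$, with $c$ independent of~$T$.

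Suppose that $0\leq\chi\leq 1$ and that $\chi=0$ for $|\lambda|\leq T$. Stokes's theorem gives $I(\chi)-I(\chi_T)=\pm\int(\chi-\chi_T)\,\db\zeta\wedge\db P$. Hence
\begin{equation}\label{lower}|I(\chi)|\geq c-CV(T).\end{equation}

\smallskip\noindent\emph{Step 2: Bott's vanishing.}
On $\{D>0\}$, consider the $(1,0)$-form
$$\theta=\frac{1}{D}\big(\partial(\overline Ew)-\overline\tau\,\partial(\overline Yw)\big).$$
For $Z\in\{E,Y\}$ we have $\theta(Z)=\mathcal{L}(Z,E-\tau Y)/D$. Thus $\theta(E)=1$ and $\theta(Y)=0$. By tameness, $\theta$ and $\db\theta$ are bounded on $\{D\geq\delta/8\}$.

The form $\theta-\Lambda$ is a section of the annihilator of $E$ and~$Y$. This is a holomorphic subbundle of rank $n-1$ of the cotangent bundle. Writing $\theta-\Lambda$ in a local holomorphic frame of this subbundle, we find $(\theta-\Lambda)\wedge(\db\theta)^{n-1}=0$. Therefore
\begin{equation}\label{bott}\Lambda\wedge\theta\wedge(\db\theta)^{n-1}=0.\end{equation}

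Put $\Pi_k=\sum_{j=0}^k(\db\eta)^j\wedge(\db\theta)^{k-j}$, with $\Pi_{-1}=0$, and $Q=\eta\wedge\theta\wedge\Pi_{n-2}$. Expanding $\db Q$, we get
\begin{equation}\label{trans}
\eta\wedge(\db\eta)^{n-1}-\theta\wedge(\db\theta)^{n-1}=\db Q+(\eta-\theta)\wedge\Pi_{n-1}.
\end{equation}
Since $E$ is holomorphic and $\eta(E)=\theta(E)=\Lambda(E)=1$, contraction with~$E$ annihilates $\db\eta$, $\db\theta$, $\eta-\theta$ and $\Lambda-\eta$. It thus annihilates $(\Lambda-\eta)\wedge(\eta-\theta)\wedge\Pi_{n-1}$. This form has maximal holomorphic degree, so it vanishes. Multiplying~(\ref{trans}) by~$\Lambda$ and using~(\ref{bott}), we obtain on $\{D>0\}$
$$P=-\db(\Lambda\wedge Q)+\Xi,\qquad\text{where }\Xi=-\eta\wedge\theta\wedge\Pi_{n-1}.$$
The form $\Xi$ no longer contains the factor~$\Lambda$, for which we have no pointwise bound.

Let $\rho_1=1-\chi_0(8D/\delta-1)$. It equals~$1$ for $D\leq\delta/8$ and~$0$ for $D\geq\delta/4$. On all of~$\Sigma$,
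$$P+\db\big((1-\rho_1)\Lambda\wedge Q\big)=\rho_1P+(1-\rho_1)\Xi-\db\rho_1\wedge\Lambda\wedge Q.$$
The exact term does not contribute to $I(\chi)$. Consequently,
\begin{equation}\label{upper}
|I(\chi)|\leq C\int_S|\db\chi|\,\Omega^{n+1}+C\int_{S\cap\{D\leq\delta/4\}}|\db\chi|\,|\Lambda|\,\Omega^{n+1}.
\end{equation}

\smallskip\noindent\emph{Step 3: choice of the cut-off function.}
Suppose the Theorem false. For all large~$T$, we then have $\ell>\epsilon\log|\lambda|$ on $\mathcal{K}\cap\{|\lambda|\geq T\}$. Fix such a~$T$. Let $L>\epsilon\log(eT)$ be greater than all the values of~$\ell$ on the compact set $\mathcal{K}\cap\{|\lambda|\leq eT\}$. Let $\rho=1-\chi_0(4D/\delta-1)$, and put
$$\chi=\chi_T\cdot\big(1-\rho+\rho\,\chi_0(\ell/L-1)\big).$$
This function is smooth on~$\Sigma$. On~$S$, it vanishes for $|\lambda|\leq T$ and equals~$1$ for $\log|\lambda|\geq 2L/\epsilon$. On~$S$ we also have
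$$|\db\chi|\leq C|\db\chi_T|+C+C\,\mathbf{1}_\mathcal{K}|d\ell|/L.$$
On $S\cap\{D\leq\delta/4\}$ we have the better estimate $|\db\chi|\leq C|d\ell|/L$. Indeed, there $\rho=1$ and $d\rho=0$, and $\chi_0(\ell/L-1)=0$ wherever $d\chi_T\neq 0$.

We insert these estimates in~(\ref{upper}), and use the Cauchy--Schwarz inequality, Lemma~\ref{volume} and the hypothesis on~$\ell$. This gives
$$|I(\chi)|\leq CV(T)^{1/2}+CV(T)+\frac{C}{L}\Big(V(T)^{1/2}+(2L/\epsilon+1)^{1/2}\Big),$$
with $C$ independent of $T$ and~$L$. Letting $L\to\infty$ and then $T\to\infty$, we contradict~(\ref{lower}).
\end{proof}

\begin{coro}\label{component}
The function $\lambda$ is unbounded on some connected component of~$\mathcal{U}$.
\end{coro}

\begin{proof}
Otherwise, define $\ell$ on each component as the supremum of $\log|\lambda|$ on it. This function is locally constant, and it contradicts Theorem~\ref{main} with $\epsilon=1/2$.
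\end{proof}

Every isolated nilpotent singularity thus has a connected family of solutions that come arbitrarily close to it and turn $\nu$ times around an exit time.

\section{Complete vector fields and plurinegative metrics}\label{sec:A}

\subsection{The discs}\label{discs}
We set up notation for both Theorem~A and Theorem~B. Identify a neighborhood of an isolated nilpotent zero of~$X$ with a neighborhood of~$\overline B$, and apply Section~\ref{sec:turn} with $\nu=1$. The solutions $\phi_z$ are now single-valued on~$\CC$. For $q=(\lambda,z)\in\mathcal{U}$, let
$$\Delta_q=\{t;\ |t-t_0|<|t_0|\}.$$
By Proposition~\ref{thin}, $\phi_z$ maps the annulus $\frac12|t_0|\leq|t-t_0|\leq\frac32|t_0|$ into $\{R\geq|t_0|/4\}$. Take $T_0$ large. By~(\ref{cauchy}) and Lemma~\ref{radius}, on this annulus
\begin{equation}\label{annulus}
|\phi_z|\leq(|t_0|/4)^{-\gamma}<1/2\qquad\text{and}\qquad|\lambda\,\phi_z'|\leq 1.
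\end{equation}

Let $B'$ be the ball of radius~$1/2$, and put
$$Z_q=\{t\in\Delta_q;\ \phi_z(t)\in\partial B'\}.$$
This is a compact subset of $\{|t-t_0|<|t_0|/2\}$. It is non-empty, because it meets the segment joining~$0$ to an exit time. A connected subset of $\Delta_q\setminus Z_q$ that meets the annulus is mapped by~$\phi_z$ into~$B'$.

\begin{lemma}\label{many}
Suppose that $X$ has order at least three. If $q\in\mathcal{U}$ and $|\lambda|$ is large enough, then $Z_q$ cannot be covered by fewer than $|\lambda|^{\gamma/4}$ unit discs centered at points of~$Z_q$.
\end{lemma}

\begin{proof}
Put $r=|t_0|$, which is comparable to~$|\lambda|$, and suppose that such a covering exists. Remove the closed discs from~$\Delta_q$, and let $O$ be the component of the remainder that is adjacent to~$\partial\Delta_q$. Then $\phi_z(O)\subset B'$. The boundary of~$O$ consists of $\partial\Delta_q$ and of circular arcs of total length at most $Cr^{\gamma/4}$.

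Let $t_1$ be a point of~$Z_q$ with the largest real part, and let $t=t_1+r^\gamma$. For large~$r$, the point $t$ lies in~$O$. Its distance to~$\partial\Delta_q$ is at least~$r/4$, and its distance to the removed discs is at least $r^\gamma-1$. Cauchy's formula on~$O$ and~(\ref{annulus}) give
$$|\phi_z(t)|\leq Cr^{-\gamma}+Cr^{\gamma/4-\gamma}.$$

On the other hand, $\phi_z$ maps the segment $[t_1,t]$ into~$\overline{B'}$, where $|X(y)|\leq C|y|^3$. The derivative of $|\phi_z|^{-2}$ along this segment is therefore bounded. Since $|\phi_z(t_1)|=1/2$, we get $|\phi_z(t)|\geq cr^{-\gamma/2}$. The two estimates are incompatible for large~$r$.
\end{proof}

\subsection{The area of the discs}
Assume now that $X$ is complete on~$M$ and that $\omega$ is a plurinegative metric. For $q\in\mathcal{U}$, put
$$\mathcal{A}(q)=\int_{\Delta_q}\phi_z^*\omega.$$

\begin{prop}\label{area}
For every $\epsilon>0$ there is a sequence in~$\mathcal{U}$ along which $|\lambda|\to\infty$ and $\mathcal{A}\leq C|\lambda|^\epsilon$.
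\end{prop}

\begin{proof}
Consider the holomorphic map $F(q,s)=\phi_z(\lambda s)$ from $N\times\CC$ to~$M$. Let $\sigma$ be a value of~$\tau$ on~$\mathcal{U}$, and put
$$\mathcal{U}_\sigma=\{q\in\mathcal{U};\ |\tau(q)-\sigma|<1\},\qquad C_\sigma=\{s;\ 0.7|\sigma|\leq|s-\sigma|\leq 1.3|\sigma|\}.$$
Since $|\sigma|\geq 18$, (\ref{annulus}) shows that $F$ maps $\mathcal{U}_\sigma\times C_\sigma$ into~$B'$, with $|\partial_sF|\leq 1$. Let $K(s)\geq 0$ be a smooth function, equal to~$1$ for $|s-\sigma|\leq 0.8|\sigma|$ and to~$0$ for $|s-\sigma|\geq 1.2|\sigma|$. Put
$$f(q)=\int_{s\in\CC}K\,F^*\omega.$$
By~(\ref{annulus}), $f-\mathcal{A}$ is bounded on~$\mathcal{U}_\sigma$.

Restrict $q$ to a holomorphic curve with coordinate~$y$. Then $dd^cf$ is the integral along the $s$-plane of
$$K\,F^*dd^c\omega+dK\wedge F^*d^c\omega-d^cK\wedge F^*d\omega+dd^cK\wedge F^*\omega.$$
The first term is non-positive. The others are supported in~$C_\sigma$. Since $K$ depends only on~$s$, their coefficients are bounded by $C|\partial_yF|^2(1+|\partial_sF|)$. Hence, for suitable constants $C$ and~$C'$, the function
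$$a_\sigma=C'+f-C\int_{C_\sigma}|F|^2\,i\,ds\wedge d\overline s$$
satisfies $dd^ca_\sigma\leq 0$ and $a_\sigma\geq 1$ on~$\mathcal{U}_\sigma$. Moreover, $a_\sigma-\mathcal{A}$ is bounded.

It follows that $d\log a_\sigma\wedge d^c\log a_\sigma\leq-dd^c\log a_\sigma$. Let $\varphi$ be smooth, with compact support in~$\mathcal{U}_\sigma$. Multiply the last inequality by $\varphi^2\Omega^n$, integrate by parts and apply the Cauchy--Schwarz inequality. We get
$$\int\varphi^2|d\log a_\sigma|^2\,\Omega^{n+1}\leq 4\int|d\varphi|^2\,\Omega^{n+1}.$$
Take for $\varphi$ a product of fixed cut-off functions of $v$, $D$ and~$\tau$ with a cut-off function of $\log|\lambda|$ that varies on two intervals of length at most one. We can arrange that $\varphi=1$ on $\mathcal{K}\cap\{|\tau-\sigma|\leq 1/2,\ |\lambda|\leq T\}$. By tameness and Lemma~\ref{volume}, the right side is bounded independently of~$T$. Thus $|d\log a_\sigma|$ is square integrable on $\mathcal{K}\cap\{|\tau-\sigma|\leq 1/2\}$.

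Choose finitely many values $\sigma_j$ and smooth functions $\vartheta_j\geq 0$ on~$\CC$, supported in the discs of radius~$1/2$ centered at the~$\sigma_j$, with $\sum\vartheta_j=1$ on a neighborhood of~$\overline{\tau(\mathcal{U})}$. Put
$$\ell=\sum_j\vartheta_j(\tau)\log a_{\sigma_j}.$$
Each $\log a_{\sigma_j}$ differs from $\log(1+\mathcal{A})$ by a bounded function, and so does~$\ell$. Since $\tau$ is tame and $\sum d\vartheta_j(\tau)=0$,
$$|d\ell|\leq C+\sum_j\vartheta_j(\tau)\,|d\log a_{\sigma_j}|.$$
Hence $|d\ell|$ is square integrable on~$\mathcal{K}$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~A]
A complete vector field lifts to a complete one on any covering space, so we may assume that $M$ itself carries the metric. Suppose that the second jet of~$X$ vanishes at an isolated zero. The linear part is then nilpotent, and the preceding discussion applies.

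The sphere $\partial B'$ is compact and $X$ does not vanish on it. Thus there is a $c>0$ such that the integral of $\phi_y^*\omega$ over the disc of radius~$1/2$ is at least~$c$ for every $y\in\partial B'$. Take a maximal subset of~$Z_q$ whose points are at mutual distance at least~$1$. The discs of radius~$1/2$ centered at these points are disjoint and contained in~$\Delta_q$, so there are at most $\mathcal{A}(q)/c$ of them. The concentric unit discs cover~$Z_q$. Proposition~\ref{area}, with $\epsilon=\gamma/5$, now contradicts Lemma~\ref{many}.
\end{proof}

\begin{rema}\label{left}
The proof uses less than a metric. It suffices to have a real $(1,1)$-form~$\omega$ with $dd^c\omega\leq 0$ on the planes containing~$X$, that is non-negative on the orbits and positive on them near the zero. Without any such form, Lemma~\ref{many} still shows that a counterexample to Ghys's conjecture would have polynomially many returns to~$\partial B'$ in all the large discs~$\Delta_q$. We do not know how to exclude this. Solutions with natural boundaries, which occur for Halphen's vector fields~\cite{guillot-halphen}, indicate that single-valuedness alone does not limit the number of returns.
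\end{rema}

\section{Vector fields with meromorphic solutions}\label{sec:B}

We now prove Theorem~B. Suppose that the linear part at~$p$ is nilpotent, and keep the notation of~\S\ref{discs}. By Corollary~\ref{component}, there is a component $\mathcal{V}$ of~$\mathcal{U}$ on which $\lambda$ is unbounded.

\begin{lemma}\label{poles}
There is an integer $k$ such that, for every $q\in\mathcal{V}$ with $|\lambda|$ large, $Z_q$ is covered by $k$ unit discs.
\end{lemma}

\begin{proof}
Let $f_z$ be one of the coordinates of~$\phi_z$. The moments
$$c_j(q)=\int_{\partial\Delta_q}t^jf_z(t)\,dt,\qquad j\geq 0,$$
are holomorphic on~$\mathcal{V}$. Indeed, locally the contour can be taken to be fixed, and along it the solution depends holomorphically on~$z$. Up to a constant factor, the $c_j$ are the Laurent coefficients at infinity of the sum of the principal parts of~$f_z$ in~$\Delta_q$. By Kronecker's theorem on Hankel matrices, the number of poles of~$f_z$ in~$\Delta_q$, counted with multiplicity, is the rank of~$(c_{i+j})$.

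The sets where this rank is at most a given integer are analytic, and they cover~$\mathcal{V}$. By Baire's theorem and connectedness, one of them is~$\mathcal{V}$. Hence there is a bound, uniform on~$\mathcal{V}$, for the number of poles in~$\Delta_q$ of $l\circ\phi_z$, for all linear forms~$l$.

For $y\in\partial B'$, choose~$l$ with $l(y)\neq 0$ and $l(X(y))\neq 0$. For every $y'$ close to~$y$, the function $l\circ\phi_{y'}$ takes the value~$l(y)$ in the unit disc. By compactness, there are finitely many pairs $(l_i,y_i)$ such that every point of~$Z_q$ is at distance less than~$1$ from a solution of one of the equations $l_i(\phi_z(t))=l_i(y_i)$. For large~$|\lambda|$, (\ref{annulus}) gives $|l_i\circ\phi_z|<|l_i(y_i)|$ on~$\partial\Delta_q$. By the argument principle, each equation has as many solutions in~$\Delta_q$ as $l_i\circ\phi_z$ has poles there.
\end{proof}

\begin{proof}[Proof of Theorem~B]
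Take $q_i\in\mathcal{V}$ with $|\lambda_i|\to\infty$. Let $t_i$ be a point of~$Z_{q_i}$ with the largest real part, and put $\varphi_i(t)=\phi_{z_i}(t_i+t)$. The discs $\Delta_{q_i}-t_i$ eventually contain any compact subset of~$\CC$. Along a subsequence, each of the $k$ centers given by Lemma~\ref{poles}, translated by~$-t_i$, either converges or tends to infinity. There is thus an $r>0$ such that every compact subset of $\{|t|>r\}$ is eventually disjoint from $Z_{q_i}-t_i$.

By the choice of~$t_i$, $\varphi_i$ maps the part of the positive real axis lying in $\Delta_{q_i}-t_i$ into~$B'$. By connectedness, it eventually maps each closed annulus centered at~$0$ and contained in $\{|t|>r\}$ into~$B'$. By Montel's theorem, a subsequence converges to a solution $\varphi:\{|t|>r\}\to\overline{B'}$.

We have $|\varphi_i(0)|=1/2$ and $|X(y)|\leq C|y|$ on~$\overline{B'}$. Gronwall's inequality along $[0,2r]$ shows that $\varphi(2r)\neq 0$, so $\varphi$ is not constant. Being bounded, $\varphi$ is holomorphic at infinity, and $X(\varphi(\infty))=\lim\varphi'=0$. Hence $\varphi(\infty)$ is the center~$p$ of the ball. By hypothesis, $\varphi$ extends meromorphically to~$\CC$. It is therefore rational.

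Let $j\geq 1$ be the order of $\varphi-p$ at infinity, so that $\varphi'$ has order~$j+1$. If the second jet of~$X$ vanished, we would have $j+1\geq 3j$, which is impossible. If the linear part of~$X$ is not nilpotent, the second jet is obviously non-zero.
\end{proof}

\section{Zeros of large multiplicity in dimension three}\label{sec:C}

We finally prove Theorem~C. Let $U$ be the unit polydisc, and let $U'=\{|x|<1\}\times\CC^2$. The only zero of~(\ref{example}) is the origin. Its last two components define a smooth curve with coordinate~$x$, so the multiplicity is~$k+1$.

On $\{x=0\}$, the vector field is linear and its solutions are entire. Off this plane, $T=x^{-k}$ satisfies $dT/dt=1$. With $\varepsilon_1=1$ and $\varepsilon_2=-1$, the other two equations become
$$\frac{dy_j}{dT}=\Big(\varepsilon_j+\frac1T\Big)y_j+\frac1T,\qquad\text{whence}\qquad y_j=Te^{\varepsilon_jT}\Big(c_j+\int^T\frac{e^{-\varepsilon_js}}{s^2}\,ds\Big).$$
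A solution can thus be continued within~$U'$ along every path in $\{|T|>1\}$, and the result depends only on the homotopy class of the path.

Consider two such paths with the same endpoints, ending at~$T$, that differ by $l$ turns around the origin. The residue of the integrand is~$-\varepsilon_j$, so the final values of~$y_j$ differ by $\pm2\pi i\,l\,Te^{\varepsilon_jT}$. One of $e^T$ and $e^{-T}$ has modulus at least~$1$. The final points $z'$ and~$z''$ therefore satisfy
\begin{equation}\label{jump}\max_{j}|y_j(z')-y_j(z'')|\geq 2\pi|l||T|.\end{equation}

Let $\mathcal{G}\subset\CC\times U\times U$ be the set of triples $(s,z,z')$ such that $z'$ is obtained by continuing~$\phi_z$ within~$U'$ along some path from~$0$ to~$s$.

\begin{lemma}\label{graph}
The set $\mathcal{G}$ is closed in $\CC\times U\times U$. It is the graph of a holomorphic map defined on an open subset of $\CC\times U$.
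\end{lemma}

\begin{proof}
Suppose that $(s,z,z')$ and $(s,z,z'')$ lie in~$\mathcal{G}$. If $x(z)=0$, then $z'=z''$. Otherwise, the left side of~(\ref{jump}) is less than~$2$ and $|T|>1$. Hence $l=0$, and again $z'=z''$. Thus $\mathcal{G}$ is a graph. Continuation along a given path depends holomorphically on the initial condition and on the endpoint, so the domain is open and the map is holomorphic.

Let $(s_i,z_i,z_i')\in\mathcal{G}$ converge to $(s,z,z')\in\CC\times U\times U$. The case where $x(z_i)=0$ for infinitely many~$i$ is immediate, so assume that $x(z_i)\neq 0$ for all~$i$.

Suppose first that $x(z)\neq 0$. Then $T(z')=T(z)+s$, and both $T(z)$ and $T(z')$ lie in $\{|T|>1\}$. Fix a path joining them in this domain. Continuing $\phi_{z_i}$ along nearby paths gives a bounded sequence of points. By~(\ref{jump}), the paths defining the~$z_i'$ differ from these by a bounded number of turns. Along a subsequence this number is constant, and in the limit $(s,z,z')\in\mathcal{G}$.

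Suppose now that $x(z)=0$. Then $T(z_i)$ and $T(z_i')$ tend to infinity. For large~$i$, $\phi_{z_i}$ can be continued within~$U'$ along the segment $[0,s_i]$, and the resulting points converge to~$\phi_z(s)$. By~(\ref{jump}), the path defining $z_i'$ is homotopic to this segment for large~$i$. Hence $z'=\phi_z(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Taking $s=0$ in Lemma~\ref{graph} shows that $X_k$ is semicomplete on~$U$. On $\CC\times U$, declare $(t,z)$ to be equivalent to $(t-s,z')$ when $(s,z,z')\in\mathcal{G}$. Since paths can be reversed and concatenated, this is an equivalence relation. By the Lemma, it is open and has a closed graph. The quotient~$M$ is therefore Hausdorff and second countable, and it is connected.

Again by the Lemma, each slice $\{t\}\times U$ embeds in~$M$ as an open set, and the transition maps between slices are holomorphic. Hence $M$ is a complex threefold. The translations in~$t$ induce a holomorphic action of~$\CC$ on~$M$. For small~$t$, the point $(t,z)$ is equivalent to $(0,\phi_z(t))$. The generator of this action is thus a complete vector field that restricts to~$X_k$ on $\{0\}\times U$.
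\end{proof}

\begin{rema}
The equations $-\frac1kx^{k+1}y_j'(x)=(\varepsilon_j+x^k)y_j+x^k$ have unique formal power series solutions. These define a formal invariant curve of~$X_k$, on which the vector field is $-\frac1kx^{k+1}\partial/\partial x$. For $k\geq 2$, the multivaluedness of this one-dimensional vector field is invisible in~$U$, because no solution that starts in~$U$ can make a full turn around $T=0$ and end in~$U$.
\end{rema}

\end{document}
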